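\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\prop}{prop}
\DeclareMathOperator*{\colim}{colim}
\newcommand*{\Z}{\mathbb Z}
\newcommand*{\KK}{\mathbb K}
\newcommand*{\Fld}{\Bbbk}
\newcommand*{\Grd}{\mathcal G}
\newcommand*{\GrdH}{\mathcal H}
\newcommand*{\defeq}{\mathrel{\vcentcolon=}}

\begin{document}
\title{Translation rings as exchange rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

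\begin{abstract}
  Translation rings of trees are exchange rings by a theorem of Ara, O'Meara and Perera.  We show that the translation ring of the plane~\(\Z^2\) over a division ring is a separative exchange ring, and that the same holds for every space of bounded geometry and finite decomposition complexity.  In the other direction, there is a finitely generated group whose translation ring is not an exchange ring over any field.  We also prove the exchange property for Steinberg algebras of minimal, principal, amenable groupoids on the Cantor set, and show that amenability cannot be dropped.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:introduction}

The large-scale geometry of a discrete metric space~\(X\) is reflected in Gromov's translation ring \(T(X,R)\), which consists of the \(X\times X\)-matrices over a ring~\(R\) that vanish beyond a bounded distance from the diagonal.  Following work of O'Meara on row- and column-finite matrices~\cite{OMeara}, Ara, O'Meara and Perera~\cite{AOP} proved that \(T(X,R)\) is an exchange ring if~\(X\) is a discrete tree and~\(R\) is von Neumann regular.  This left open what happens beyond trees, even over a field.  Is the translation ring of the plane~\(\Z^2\) an exchange ring?  Is every translation ring an exchange ring?  We settle both questions.

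The first answer is yes.  More generally, \(T(X,D)\) is an exchange ring if~\(D\) is a division ring and~\(X\) has bounded geometry and finite decomposition complexity (Theorem~\ref{the:FDC}).  This covers spaces of finite asymptotic dimension, and all finitely generated linear or elementary amenable groups.  We also determine the finitely generated projective modules over these rings and find that they are separative.  Operator algebras would suggest the opposite answer: a unital \(\mathrm C^*\)-algebra is an exchange ring if and only if it has real rank zero~\cite{AGOP}, and the uniform Roe algebra of~\(\Z^2\) does not have real rank zero~\cite{LiWillett}.

To find an exchange idempotent for an element~\(a\), we first solve the problem after adding extra generators.  This involves an obstruction in negative K-theory.  Then we cut the space into bounded blocks and a sparse remainder.  The extra generators on the blocks can be cancelled, and those on the remainder fit into a direct summand of the range of \(a-a^2\).  The same argument applies to Steinberg algebras of minimal, principal, almost finite groupoids (Theorem~\ref{the:groupoid}).

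The second answer is no.  If~\(X\) contains a sequence of expanders with even degrees and large girth, then its translation ring over a field is never an exchange ring (Theorem~\ref{the:expander}).  Matrices of small propagation lift to the universal covers of these graphs, where the exchange property would yield small generating sets for certain modules over free group algebras.  We rule these out by a linear version of Grushko's Theorem.

\section{A criterion for the exchange property}
\label{sec:criterion}

Modules are right modules, and ``regular'' means von Neumann regular.  A unital ring~\(A\) is an \emph{exchange ring} if for each \(a\in A\) there is an idempotent~\(e\) with \(e-a\in(a-a^2)A\).  We need the following facts from~\cite{Nicholson}.  Matrix rings and corners of exchange rings are exchange rings.  Idempotents lift modulo any ideal of an exchange ring.  And if an exchange ring is a sum of right ideals \(J_1,\dotsc,J_N\), then there are orthogonal idempotents \(e_i\in J_i\) with sum~\(1\).

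Fix a unital ring~\(A\) and \(a\in A\).  Let \(b\defeq a-a^2\), let \(\pi\colon A\to L\defeq A/bA\) be the quotient map, and let~\(\alpha\) be left multiplication by~\(a\) on~\(L\).  Then \(\alpha^2=\alpha\).

\begin{definition}
  A module homomorphism \(\rho\colon M\to L\) is \emph{adapted} if there is an idempotent \(P\in\End(M)\) with \(\rho P=\alpha\rho\).
\end{definition}

Thus the required idempotent~\(e\) exists if and only if~\(\pi\) is adapted.  If~\(\rho\) is adapted, then so are \((\rho,0)\colon M\oplus F\to L\) for any module~\(F\) and \(\rho\theta\) for any isomorphism~\(\theta\) onto~\(M\).

\begin{lemma}
  \label{lem:correct}
  Let \(\rho\colon M\to L\) be surjective and let \(P\in\End(M)\) be idempotent.  If \(\rho P-\alpha\rho\) factors through a projective module~\(E\), then \((\rho,0,0)\colon M\oplus E\oplus E\to L\) is adapted.
\end{lemma}

\begin{proof}
  Write \(\rho P-\alpha\rho=\xi\eta\) with \(\eta\colon M\to E\) and \(\xi\colon E\to L\).  The map \(\rho_0\defeq\alpha\rho P+(1-\alpha)\rho(1-P)\) satisfies
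  \[
  \rho_0P=\alpha\rho_0,\qquad
  \rho=\rho_0-\alpha\xi\eta+(1-\alpha)\xi\eta.
  \]
  Hence \((\rho_0,\alpha\xi,(1-\alpha)\xi)\) is adapted, with the idempotent \(P\oplus1\oplus0\).  Its composite with the automorphism \((m,x,y)\mapsto(m,x-\eta m,y+\eta m)\) is \((\rho,\alpha\xi,(1-\alpha)\xi)\).  Since~\(E\) is projective, there are \(\lambda,\mu\colon E\to M\) with \(\rho\lambda=\alpha\xi\) and \(\rho\mu=(1-\alpha)\xi\).  Composing further with the automorphism \((m,x,y)\mapsto(m-\lambda x-\mu y,x,y)\) gives \((\rho,0,0)\).
\end{proof}

The next lemma is an element-wise form of the usual passage from exchange rings to the exchange property of modules (compare~\cite{Nicholson}).

\begin{lemma}
  \label{lem:cancel}
  Let \((\rho,0)\colon M\oplus F\to L\) be adapted, with idempotent~\(P\), and let \(q\colon M\oplus F\to F\) be the projection.  If \(c\defeq qP|_F\) is a regular element of \(\End(F)\), then~\(\rho\) is adapted.
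\end{lemma}

\begin{proof}
  Let \(c=cyc\).  Then \(g\defeq yc+(1-yc)c\) is idempotent, and \(1-g=(1-yc)(1-c)\).  So there are \(r,s\in\End(F)\) with \(g=rc\) and \(1-g=s(1-c)\).  We may assume \(r=gr\) and \(s=(1-g)s\).  Let \(h_1\defeq rqP\) and \(h_2\defeq sq(1-P)\).  Their sum restricts to the identity on~\(F\), so that \(M'\defeq\ker(h_1+h_2)\) is a complement of~\(F\).  The ranges of \(h_1\) and~\(h_2\) lie in \(gF\) and \((1-g)F\), so that \(M'=\ker h_1\cap\ker h_2\).  This is \(P\)-invariant because \(h_1P=h_1\) and \(h_2P=0\).  Thus the restriction of \((\rho,0)\) to~\(M'\) is adapted.  The projection \(M'\to M\) is an isomorphism that identifies this restriction with~\(\rho\).
\end{proof}

\begin{proposition}
  \label{pro:criterion}
  Let~\(I\) be an ideal of~\(A\) that contains~\(b\) and is the directed union of the corners \(uAu\) for a set~\(\mathcal U\) of idempotents.  Assume:
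  \begin{enumerate}
  \item \(K_0(A)\to K_0(A/I)\) is surjective;
  \item for all \(u\in\mathcal U\), \(k\ge1\) and finite \(S\subseteq A\), there are an idempotent \(v\le u\), a regular subring \(B\subseteq A\) with unit~\(v\) that contains \(vSv\), and an idempotent \(f\in B\cap bA\), such that \(((u-v)A)^k\) is isomorphic to a direct summand of~\(fA\).
  \end{enumerate}
  Then there is an idempotent~\(e\) with \(e-a\in bA\).
\end{proposition}

\begin{proof}
  The image~\(\bar a\) of~\(a\) in \(A/I\) is idempotent.  By~(1), some \(\bar a\oplus1_m\) is equivalent to the image of an idempotent matrix over~\(A\).  After adding zeros, these two idempotents are conjugate by a matrix of the form \(w\oplus w^{-1}\).  This is a product of elementary matrices and hence lifts to an invertible matrix over~\(A\).  So some idempotent \(P_0\in M_n(A)\) is congruent modulo~\(I\) to \(a'\defeq\diag(a,1,\dotsc,1,0,\dotsc,0)\).

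  Choose \(u\in\mathcal U\) with \(P_0-a'\in M_n(uAu)\).  Then \(P_0\) and~\(a'\) commute with \(\diag(1,u,\dotsc,u)\), so that they act on \(M\defeq A\oplus(uA)^{n-1}\).  For \(\rho\defeq(\pi,0)\colon M\to L\), the map \(\rho P_0-\alpha\rho=\rho(P_0-a')\) factors through \((uA)^n\).  By Lemma~\ref{lem:correct}, \((\pi,0)\) is adapted on \(A\oplus(uA)^k\) for \(k=3n-1\).  Let~\(P\) be an idempotent matrix that witnesses this.

  Apply~(2) to \(u\), \(k\) and the set of entries of~\(P\).  The summand \(F\defeq fA\oplus(vA)^k\) is killed by \((\pi,0)\) because \(f\in bA\).  The projection onto it is \(q\defeq\diag(f,v,\dotsc,v)\), and \(qPq\) belongs to the regular ring \(qM_{k+1}(B)q\).  By Lemma~\ref{lem:cancel}, \((\pi,0)\) is adapted on \((1-f)A\oplus((u-v)A)^k\).  We may enlarge the second summand to~\(fA\), and then we get the map~\(\pi\).
\end{proof}

\section{The translation ring of a metric space}
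\label{sec:translation}

A \emph{space} means a metric space of bounded geometry: for each~\(r\), the closed balls \(B(x,r)\) have uniformly bounded cardinality.  Let \(N_r(Y)\defeq\bigcup_{y\in Y}B(y,r)\).  We fix a division ring~\(D\).

\begin{definition}
  The \emph{propagation} of a matrix \(a\colon X\times X\to D\) is \(\prop(a)\defeq\sup\{d(x,y):a(x,y)\neq0\}\).  The \emph{translation ring} \(T(X)=T(X,D)\) is the ring of matrices of finite propagation.
\end{definition}

Let~\(1_U\) be the diagonal idempotent of a subset~\(U\).  A \emph{partial translation} is a bijection \(U\to U'\) between subsets of~\(X\) that moves points by a bounded distance.  The inverse semigroup of partial translations is represented in \(T(X)\) by partial permutation matrices.  In particular, such a bijection induces an isomorphism \(1_UT(X)\cong1_{U'}T(X)\).

A matrix is \emph{block diagonal} for a family of disjoint sets~\(V_i\) if it vanishes outside \(\bigcup V_i\times V_i\).  If the~\(V_i\) have uniformly bounded diameter, these matrices form a regular subring \(\prod M_{|V_i|}(D)\) of \(T(X)\).

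\subsection{Spaces with property A}
\label{sec:A}

A space~\(X\) has \emph{property~A} if for all \(R,\varepsilon>0\) there are \(S>0\) and probability measures~\(\xi_x\) on \(B(x,S)\) with \(\lVert\xi_x-\xi_y\rVert_1\le\varepsilon\) for \(d(x,y)\le R\) (see~\cite{Willett}).  The first step in the following proof is the argument that property~A implies uniform local amenability (see~\cite{BNSWW}).

\begin{lemma}
  \label{lem:partition}
  Let~\(X\) have property~A, let \(Z\subseteq X\) and \(R,m\ge1\).  There is \(W\subseteq Z\) such that \(Z\setminus W\) is a union of uniformly bounded sets~\(Z_i\) at mutual distance \(>R\), and such that there are~\(m\) partial translations with domain~\(W\) and disjoint ranges in \(Z\setminus W\).
\end{lemma}

\begin{proof}
  Let~\(C\) bound the size of \(R\)-balls, and choose \(S\) and~\(\xi\) for \(R\) and \(\varepsilon\defeq1/(mC)\).  Let \(F\subseteq Z\) be finite and non-empty.  For \(E\subseteq F\), let \(\partial E\defeq(F\cap N_R(E))\setminus E\).  The sets \(E_{z,t}\defeq\{x\in F:\xi_x(z)>t\}\) for \(z\in X\), \(t>0\) have diameter at most~\(2S\), and
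  \[
  \sum_z\int_0^\infty|\partial E_{z,t}|\,\mathrm dt
  \le\sum_{\substack{x,y\in F\\d(x,y)\le R}}\lVert\xi_x-\xi_y\rVert_1
  \le\frac{|F|}{m}
  =\frac1m\sum_z\int_0^\infty|E_{z,t}|\,\mathrm dt.
  \]
  So one of them, say~\(E\), is non-empty and satisfies \(m|\partial E|\le|E|\).  Take~\(E\) as one of the~\(Z_i\), put \(\partial E\) into~\(W\), and choose~\(m\) injections \(\partial E\to E\) with disjoint ranges.  Repeat this with \(F\setminus(E\cup\partial E)\) until nothing is left.  This proves the assertion for~\(F\), with diameters and displacements at most \(2S+R\).

  Such a solution assigns to each \(x\in F\) either the set~\(Z_i\) containing it or its~\(m\) images.  There are finitely many possibilities for each~\(x\).  By Tychonoff's Theorem, these assignments have a pointwise cluster point as~\(F\) increases to~\(Z\).  It is a solution for~\(Z\) because each requirement involves only finitely many points.
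\end{proof}

\begin{lemma}
  \label{lem:room}
  Let~\(X\) have property~A and let \(T\defeq T(X)\).  Let \(b\in T\), let~\(Y\) be the set of indices of its non-zero columns, and let \(N\defeq N_s(Y)\) with \(s\ge\prop(b)\).  For all \(R,k\ge1\), there are uniformly bounded sets \(V_i\subseteq N\) at mutual distance \(>R\), with union~\(V\), and an idempotent \(f\in bT\) that is block diagonal for \((V_i)\), such that
  \[
  fT\cong(1_{N\setminus V}T)^k\oplus1_UT\qquad\text{for some }U\subseteq X.
  \]
\end{lemma}

\begin{proof}
  Let \(Z\subseteq Y\) be a maximal set of points at mutual distance \(>2s\).  Choose \(p\colon N\to Z\) with \(d(x,p(x))\le3s\) for all~\(x\) and with \(p(x)=z\) for \(z\in Z\), \(x\in B(z,s)\).  Let~\(C\) bound the size of its fibres.  Apply Lemma~\ref{lem:partition} to~\(Z\) with the parameters \(R+6s\) and~\(kC\).  The sets \(V_i\defeq p^{-1}(Z_i)\) are uniformly bounded and at mutual distance \(>R\).

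  For \(z\in Z'\defeq Z\setminus W\), choose~\(x_z\) with \(b(x_z,z)\neq0\).  Let \(c\in T\) have the entries \(c(z,x_z)\defeq b(x_z,z)^{-1}\) for \(z\in Z'\) and no others.  The balls \(B(z,s)\) are disjoint and contain the supports of the corresponding columns of~\(b\).  Hence \(cb1_{Z'}=1_{Z'}\).  Since \(c=1_{Z'}c\), the element \(f\defeq bc\) is idempotent and \(fT\cong1_{Z'}T\).  It is block diagonal for the balls \(B(z,s)\) with \(z\in Z'\), and hence for \((V_i)\).

  The set \(N\setminus V=p^{-1}(W)\) is a disjoint union of~\(C\) sets on which~\(p\) is injective.  So there are~\(k\) partial translations with domain \(N\setminus V\) and disjoint ranges in~\(Z'\).  Let~\(U\) be the complement of these ranges in~\(Z'\).
\end{proof}

For \(Y\subseteq X\), let~\(I_Y\) be the union of the corners \(T(N_s(Y))\subseteq T(X)\) for \(s\ge0\).  This is an ideal.

\begin{theorem}
  \label{the:A}
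  Let~\(X\) have property~A.  Then \(T(X)\) is an exchange ring if and only if \(K_0(T(X))\to K_0(T(X)/I_Y)\) is surjective for all \(Y\subseteq X\).  This happens if \(K_{-1}(T(Y))=0\) for all \(Y\subseteq X\).
\end{theorem}

\begin{proof}
  The condition is necessary because idempotent matrices over exchange rings lift modulo ideals.  Conversely, let \(a\in T(X)\), \(b\defeq a-a^2\), and let~\(Y\) be as in Lemma~\ref{lem:room}.  We apply Proposition~\ref{pro:criterion} to~\(I_Y\) and the idempotents \(u=1_{N_s(Y)}\) with \(s\ge\prop(b)\).  To check its second condition, use Lemma~\ref{lem:room} with~\(R\) larger than the propagation of all elements of~\(S\).  Let \(v\defeq1_V\) and let~\(B\) be the ring of block diagonal matrices for \((V_i)\).  Then \(vSv\subseteq B\), and~\(f\) has the required properties.

  The last assertion follows from the exact sequence
  \[
  K_0(T(X))\to K_0(T(X)/I_Y)\to K_{-1}(I_Y)=\colim_sK_{-1}\bigl(T(N_s(Y))\bigr).\qedhere
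  \]
\end{proof}

\subsection{Lower K-theory and decomposition complexity}
\label{sec:K}

\begin{definition}[\cite{GTY}]
  Let \(\mathcal X\) and~\(\mathcal Y\) be families of subsets of~\(X\).  We say that~\(\mathcal X\) \emph{\(r\)-decomposes} over~\(\mathcal Y\) if each member of~\(\mathcal X\) is a union of two sets, each of which is a union of members of~\(\mathcal Y\) at mutual distance \(>r\).  Consider the smallest class of families that contains the uniformly bounded families, and that contains~\(\mathcal X\) whenever, for each~\(r\), it contains a family over which~\(\mathcal X\) \(r\)-decomposes.  The space~\(X\) has \emph{finite decomposition complexity} if \(\{X\}\) belongs to this class.
\end{definition}

Spaces of finite asymptotic dimension, countable linear groups and countable elementary amenable groups have finite decomposition complexity.  It is a coarse invariant, and for bounded geometry it implies property~A.  All this may be found in~\cite{GTY}.

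Let~\(\KK\) be the non-connective K-theory spectrum, extended to non-unital rings in the usual way (see~\cite{Weibel}).  It preserves filtered colimits and finite products and is Morita invariant, and division rings have no negative K-groups.  If~\(J\) is an ideal in a ring~\(Q\) and has local units, then \(\KK(J)\to\KK(Q)\to\KK(Q/J)\) is a fibre sequence (see \cite{Suslin,Weibel}).

Ramras, Tessera and Yu~\cite{RTY} study the K-theory of controlled categories over spaces of finite decomposition complexity.  Their modules need not have uniformly bounded rank, so we give a proof of what we need.  We borrow their device of treating a sequence of decompositions at once.

\begin{proposition}
  \label{pro:K}
  Let~\(X\) have finite decomposition complexity and let \(Y\subseteq X\).  Then \(K_i(T(Y))=0\) for \(i<0\), and \(K_0(T(Y))\) is generated by the classes \([1_U]\) for \(U\subseteq Y\).
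\end{proposition}

\begin{proof}
  We allow infinite distances in this proof.  Call a space \emph{good} if its translation ring has the two properties in the statement.  For a family~\(\mathcal Y\) of subsets of~\(X\), a \emph{\(\mathcal Y\)-space} is a disjoint union of subsets of members of~\(\mathcal Y\), placed at infinite distance from each other; repetitions are allowed.  It has bounded geometry.  Call~\(\mathcal Y\) good if all \(\mathcal Y\)-spaces are good.  We must show that \(\{X\}\) is good.

  Suppose that \(Z=N_s(Z')\) for a subspace \(Z'\subseteq Z\).  Then~\(Z\) is a finite disjoint union of domains of partial translations into~\(Z'\).  So \(T(Z')\) is a full corner in \(T(Z)\), and any \([1_U]\) is a sum of classes of subsets of~\(Z'\).  Thus~\(Z\) is good if and only if~\(Z'\) is.  It follows that \(N_s\mathcal Y\defeq\{N_s(Y):Y\in\mathcal Y\}\) is good if~\(\mathcal Y\) is.  Indeed, given \(Z_j\subseteq N_s(Y_j)\), let \(Z_j'\defeq Y_j\cap N_s(Z_j)\) and compare both \(\bigsqcup Z_j\) and \(\bigsqcup Z'_j\) with \(\bigsqcup(Z_j\cup Z_j')\).

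  To see that uniformly bounded families are good, it now suffices to consider the family of singletons.  Then \(T(Z)=D^Z\).  Idempotent matrices over~\(D^Z\) are conjugate to diagonal ones, which gives the assertion about~\(K_0\).  Let \(x\in K_i(D^Z)\) with \(i<0\).  For an ultrafilter~\(\omega\) on~\(Z\), the ring \(\colim_{U\in\omega}D^U\) is a division ring.  So~\(x\) vanishes in \(K_i(D^U)\) for some \(U\in\omega\).  By compactness, \(Z\)~has a finite partition into such sets~\(U\).  Hence \(x=0\).

  It remains to show that~\(\mathcal X\) is good if it \(3n\)-decomposes over a good family~\(\mathcal Y_n\) for each \(n\ge1\).  Let~\(Z\) be an \(\mathcal X\)-space.  Restricting the decompositions, we get \(Z=Z_0^n\cup Z_1^n\), where each~\(Z_j^n\) is a union of pieces at mutual distance \(>3n\), and each piece is a subset of a member of~\(\mathcal Y_n\).  For \(j=0,1\), let \(B_j^n\subseteq T(Z)\) consist of the elements that are block diagonal for the \(n\)-neighbourhoods of the pieces of~\(Z_j^n\).  Let \(B_2^n\defeq B_0^n\cap B_1^n\).  All three rings are translation rings of \(N_n\mathcal Y_n\)-spaces, which are good.  Let~\(P_n\) be the homotopy pushout of
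  \[
  \KK(B_0^n)\leftarrow\KK(B_2^n)\to\KK(B_1^n).
  \]
  By the Mayer--Vietoris sequence, \(\pi_i(P_n)=0\) for \(i<0\), and \(\pi_0(P_n)\) is a quotient of \(K_0(B_0^n)\oplus K_0(B_1^n)\).  So it suffices to show that any \(x\in K_i(T(Z))\) comes from \(\pi_i(P_n)\) for some~\(n\).

  Let~\(Q\) be the ring of sequences \((a_n)\) in \(T(Z)\) with \(\sup\prop(a_n)<\infty\), modulo the sequences that are eventually zero.  For \(j=0,1\), let \(J_j\subseteq Q\) be the ideal of classes of sequences for which there is~\(s\) with \(a_n\in T(N_s(Z_j^n))\) for all~\(n\).  Let \(J_2\defeq J_0\cap J_1\).  These three ideals have diagonal local units, and \(J_0+J_1=Q\).  Since \(J_0/J_2\cong Q/J_1\), excision shows that \(\KK(Q)\) is the homotopy pushout of \(\KK(J_0)\leftarrow\KK(J_2)\to\KK(J_1)\).

  An element of \(T(N_s(Z_j^n))\) of propagation at most~\(s\) belongs to~\(B_j^n\) once \(n\ge s\).  Hence
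  \[
  J_j\subseteq\prod_nB_j^n\Bigm/\bigoplus_nB_j^n\qquad\text{for }j=0,1,2.
  \]
  For a sequence of spectra, let \(\Lambda(E_n)\defeq\colim_m\prod_{n\ge m}E_n\).  This functor preserves homotopy pushouts, and \(\pi_i\Lambda(E_n)=\prod\pi_iE_n/\bigoplus\pi_iE_n\).  Since~\(\KK\) preserves filtered colimits, there is a natural map \(\KK(\prod R_n/\bigoplus R_n)\to\Lambda(\KK(R_n))\) for any sequence of rings~\(R_n\).  Passing to pushouts, we see that the canonical map from \(\KK(Q)\) to \(\Lambda(\KK(T(Z)))\) factors through \(\Lambda(P_n)\).  Its composite with the map induced by the diagonal \(T(Z)\to Q\) sends~\(x\) to the constant sequence~\((x)\).  Thus~\(x\) comes from \(\pi_i(P_n)\) for all large~\(n\).
\end{proof}

\subsection{Exchange and separativity}
\label{sec:main}

A ring is \emph{separative} if \(P\oplus P\cong P\oplus Q\cong Q\oplus Q\) implies \(P\cong Q\) for finitely generated projective modules (see~\cite{AGOP}).  We call a \(T(X)\)-module \emph{diagonal} if it is isomorphic to a finite direct sum of modules \(1_UT(X)\).

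\begin{theorem}
  \label{the:FDC}
  Let~\(X\) be a space of bounded geometry and finite decomposition complexity, and let~\(D\) be a division ring.  Then \(T\defeq T(X,D)\) is an exchange ring.  Its finitely generated projective modules are diagonal, and \(P^n\cong Q^n\) with \(n\ge1\) implies \(P\cong Q\) for such modules.  In particular, \(T\)~is separative.
\end{theorem}

\begin{proof}
  Theorem~\ref{the:A} and Proposition~\ref{pro:K} give the exchange property.

  Since \(M_l(T)=T(X\times\{1,\dotsc,l\})\), it suffices to prove that \(eT\) is diagonal for an idempotent \(e\in T\).  Define~\(N\) as in Lemma~\ref{lem:room} for \(b\defeq e\), so that \(e\in T(N)\).  By Proposition~\ref{pro:K} for~\(N\), there are \(k\ge1\), a finite sum~\(C\) of modules \(1_UT\), and an isomorphism
  \[
  \theta\colon eT\oplus(1_NT)^k\to C.
  \]
  Let~\(r\ge1\) bound the propagation of the entries of a matrix for~\(\theta\).  Apply Lemma~\ref{lem:room} with~\(k\) and \(R\defeq2r\).  Then \(fT\) is a direct summand of \(eT\).  Let \(F\defeq fT\oplus(1_VT)^k\).  The sets \(N_r(V_i)\) and the remaining singletons form a uniformly bounded partition of~\(X\).  Let~\(B\) be its ring of block diagonal matrices.  The submodule \(\theta(F)\) is the range of \(\theta\cdot\diag(f,1_V,\dotsc,1_V)\), which is a matrix over~\(B\).  So \(C/\theta(F)\) is induced from a finitely presented \(B\)-module.  As~\(B\) is a product of matrix rings over~\(D\), such a module is a finite sum of modules \(1_UB\).  Hence
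  \[
  eT\cong eT/fT\oplus(1_{N\setminus V}T)^k\oplus1_UT\cong C/\theta(F)\oplus1_UT
  \]
  is diagonal.

  For the last assertion, we may again replace~\(X\) by \(X\times\{1,\dotsc,l\}\) and assume \(P=1_UT\) and \(Q=1_{U'}T\).  An isomorphism \(P^n\cong Q^n\) is given by a matrix whose entries have some propagation~\(r\).  Counting dimensions over~\(D\) gives \(n|E|\le n|N_r(E)\cap U'|\) for all finite \(E\subseteq U\).  By Hall's Marriage Theorem, there is a partial translation from~\(U\) into~\(U'\).  Similarly, there is one from~\(U'\) into~\(U\).  The Schr\"oder--Bernstein construction combines them to a partial translation from~\(U\) onto~\(U'\).
\end{proof}

\begin{remark}
  Theorem~\ref{the:FDC} extends at once to semisimple Artinian coefficient rings.  It does not contain the theorem in~\cite{AOP}, which allows arbitrary regular coefficients.  We use the division ring both to produce idempotents of rank one in Lemma~\ref{lem:room} and to control negative K-theory.  We also leave open whether the K-theoretic condition in Theorem~\ref{the:A} holds for every space with property~A.
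\end{remark}

\section{Minimal groupoids}
\label{sec:groupoids}

Let~\(\Fld\) be a field.  Let~\(\Grd\) be a second countable, Hausdorff, \'etale groupoid whose unit space is a Cantor set.  Its \emph{Steinberg algebra} \(A_\Fld(\Grd)\) is the convolution algebra of locally constant, compactly supported functions \(\Grd\to\Fld\) (see~\cite{Steinberg}).  For Leavitt path algebras, the exchange property is characterised in~\cite{APS}.  Here we consider minimal principal groupoids, for which we do not need any K-theory.

We view a principal groupoid as an equivalence relation and write \(Cx\) for the set of ranges of the arrows in \(C\subseteq\Grd\) with source~\(x\).  Then~\(\Grd\) is \emph{almost finite} in the sense of~\cite{Matui} if, for all compact \(C\subseteq\Grd\) and \(\varepsilon>0\), there is a compact open subgroupoid \(\GrdH\supseteq\Grd^{(0)}\) such that each \(\GrdH\)-orbit~\(O\) contains at most \(\varepsilon|O|\) points~\(x\) with \(Cx\not\subseteq O\).  The algebra \(A_\Fld(\GrdH)\) is a finite product of matrix rings over rings of locally constant \(\Fld\)-valued functions.  So it is regular, and its projective modules are compared by their ranks on the orbits.

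\begin{theorem}
  \label{the:groupoid}
  If~\(\Grd\) is minimal, principal and almost finite, then \(A_\Fld(\Grd)\) is an exchange ring.
\end{theorem}

\begin{proof}
  Let \(a\in A\defeq A_\Fld(\Grd)\).  We may assume \(b\defeq a-a^2\neq0\).  We use Proposition~\ref{pro:criterion} with \(I=A\) and \(u=1\).  Let \(k\) and~\(S\) be given.

  For a suitable multiple~\(c\) of the characteristic function of a compact open bisection, \(cb\) takes the value~\(1\) at some unit.  The support of~\(cb\) outside~\(\Grd^{(0)}\) is compact and contains no isotropy.  So there is a non-empty clopen \(U\subseteq\Grd^{(0)}\) with
  \begin{equation}
    \label{eq:cut}
    1_Ucb1_U=1_U.
  \end{equation}
  Choose a symmetric compact open \(C\subseteq\Grd\) that contains~\(\Grd^{(0)}\) and the supports of \(b\), \(c\) and all elements of~\(S\).  By minimality, we may arrange that \(CU=\Grd^{(0)}\).  Let~\(\Delta\) bound the numbers \(|Cx|\).  Choose~\(\GrdH\) for~\(C^3\) and some \(\varepsilon>0\) with \(k\varepsilon\le(1-\varepsilon)/\Delta\).

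  Let~\(W\) be the clopen set of sources of arrows in \(C\setminus\GrdH\), and let
  \[
  v\defeq1-1_W,\qquad B\defeq vA_\Fld(\GrdH)v,\qquad
  U'\defeq U\setminus CW,\qquad f\defeq b1_{U'}c.
  \]
  The regular ring~\(B\) contains \(vSv\), \(b1_{U'}\) and \(1_{U'}c\), and hence~\(f\).  By~\eqref{eq:cut}, \(f\)~is an idempotent with \(fA\cong1_{U'}A\).  Let~\(O\) be an \(\GrdH\)-orbit.  If \(C^3x\subseteq O\), then the non-empty set \(Cx\cap U\) is contained in \(U'\cap O\).  Therefore,
  \[
  |U'\cap O|\ge(1-\varepsilon)|O|/\Delta\ge k\varepsilon|O|\ge k|W\cap O|.
  \]
  Thus \((1_WA)^k\) is isomorphic to a direct summand of \(1_{U'}A\cong fA\).
\end{proof}

\begin{corollary}
  \label{cor:amenable}
  If~\(\Grd\) is minimal, principal and amenable, then \(A_\Fld(\Grd)\) is an exchange ring.  This applies, in particular, to the skew group ring of any free minimal action of a countable amenable group on the Cantor set.
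\end{corollary}

\begin{proof}
  Building on~\cite{GlasnerLiu}, Elek and Tim\'ar \cite[Theorem~1]{ElekTimar} show that such a groupoid is almost finite or purely infinite.  In the second case, there is a compact open bisection from~\(\Grd^{(0)}\) into any non-empty clopen set.  Then~\eqref{eq:cut} shows that for each \(b\neq0\) there are \(x,y\) with \(xby=1\).  So \(A_\Fld(\Grd)\) is a purely infinite simple ring, and these are exchange rings by~\cite{Ara}.
\end{proof}

\section{Expanders}
\label{sec:expanders}

Now we look for an obstruction to the exchange property.  Throughout, \(\Gamma\)~is a finite connected simple graph, \(\tilde\Gamma\)~is its universal covering tree, and~\(\Pi\) is the free group of deck transformations.

\subsection{Generators of modules over free group algebras}
\label{sec:Grushko}

We describe \(\Fld\Pi\)-modules by vector spaces on~\(\Gamma\), as in the theory of sheaves on graphs~\cite{Friedman}.  Proposition~\ref{pro:Grushko} below is a linear analogue of folding arguments for subgroups of free groups (compare \cite{Stallings,Puder}).

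\begin{definition}
  A \emph{system}~\(S\) on~\(\Gamma\) consists of finite-dimensional \(\Fld\)-vector spaces \(S_v\) and~\(S_e\) for the vertices and edges, and injective linear maps \(i_v\colon S_e\to S_v\) for the endpoints~\(v\) of each edge~\(e\).  Pull these data back to~\(\tilde\Gamma\).  The \(\Fld\Pi\)-module \(M(S)\) is the direct sum of the spaces at the vertices of~\(\tilde\Gamma\), modulo the relations that identify the two images of each vector at each edge of~\(\tilde\Gamma\).
\end{definition}

Each vertex space embeds in \(M(S)\).  Indeed, the edges that occur in a non-trivial sum of relations form a finite forest.  It has at least two leaves, and the sum is non-zero at both.

We call the elements of the spaces~\(S_v\) \emph{vertex vectors}.  Each determines a \(\Pi\)-orbit in \(M(S)\).  A family of subspaces \(W_v\subseteq S_v\) is \emph{closed} if \(i_u^{-1}(W_u)=i_v^{-1}(W_v)\) for each edge \(\{u,v\}\).  Intersections of closed families are closed, and the vertex vectors that lie in a given submodule of \(M(S)\) form a closed family.

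\begin{lemma}
  \label{lem:closed}
  If a closed family~\(W\) generates \(M(S)\), then \(W_v=S_v\) for all~\(v\).
\end{lemma}

\begin{proof}
  The spaces \(S_v/W_v\) and \(S_e/i_v^{-1}(W_v)\) form a system because~\(W\) is closed.  Its module is a quotient of \(M(S)\) in which~\(W\) vanishes, and it contains each \(S_v/W_v\).
\end{proof}

\begin{proposition}
  \label{pro:Grushko}
  If \(M(S)\) is generated by~\(m\) elements, then it is generated by~\(m\) vertex vectors.
\end{proposition}

\begin{proof}
  Let \(e=\{u,v\}\) be an edge and \(x\in S_u\setminus i_u(S_e)\).  Define a system~\(S'\), called an \emph{expansion} of~\(S\), by
  \[
  S'_e\defeq S_e\oplus\Fld t,\qquad S'_v\defeq S_v\oplus\Fld y,\qquad
  i_u(t)\defeq x,\qquad i_v(t)\defeq y,
  \]
  with no other changes.  Then \(M(S')=M(S)\).

  Any element of \(M(S)\) is a sum of vectors at the vertices of a finite subtree of~\(\tilde\Gamma\).  After at most one expansion, the vector at a leaf may be moved to the adjacent vertex.  So finitely many expansions turn our~\(m\) generators into vertex vectors.  It remains to undo one expansion~\(S'\) without increasing the number of generating vertex vectors.

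  Taking linear combinations of the generators in~\(S'_v\), we may assume that the generating set is \(J\cup\{y+z\}\), where~\(J\) consists of vertex vectors of~\(S\) and \(z\in S_v\).  Let~\(W\) be the smallest closed family in~\(S\) that contains~\(J\).  It lies in the submodule generated by~\(J\).

  If \(i_u(t+s)\in W_u\) for some \(s\in S_e\), then \(i_v(t+s)=y+i_v(s)\) lies in the submodule generated by~\(J\).  So we may replace \(y+z\) by \(z-i_v(s)\in S_v\).  If \(z-i_v(s)\in W_v\) for some \(s\in S_e\), then we may replace \(y+z\) by \(i_v(t+s)\), and hence by \(i_u(t+s)\in S_u\).

  Suppose that neither case occurs.  Define~\(W'\) by \(W'_v\defeq W_v\oplus\Fld(y+z)\) and \(W'_w\defeq W_w\) for \(w\neq v\).  By assumption, the preimages of \(W'_u\) and~\(W'_v\) in~\(S'_e\) lie in~\(S_e\).  Since \(W'_v\cap S_v=W_v\), the family~\(W'\) is closed in~\(S'\).  It contains all generators, but not \(x=i_u(t)\).  This contradicts Lemma~\ref{lem:closed}.
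\end{proof}

\subsection{Failure of the exchange property}
\label{sec:failure}

Let \(h>0\) and \(\Delta\ge2\).  We call~\(\Gamma\) an \emph{even \((h,\Delta)\)-expander} if its degrees are even and between \(2\) and~\(\Delta\), and if each set~\(U\) of at most half the vertices is joined to its complement by at least \(h|U|\) edges.  Let \(|\Gamma|\) be the number of vertices.  We orient~\(\Gamma\) along an Euler circuit.  Then exactly half the edges between~\(U\) and its complement leave~\(U\).  Define an operator on the vector space with basis~\(\delta_v\) by
\begin{equation}
  \label{eq:adjacency}
  a\delta_v\defeq\sum_{v\to w}\delta_w.
\end{equation}
The same formula on~\(\tilde\Gamma\) defines an endomorphism~\(\tilde a\) of the free \(\Fld\Pi\)-module spanned by its vertices.

\begin{proposition}
  \label{pro:generators}
  There is \(\gamma>0\), depending only on \(h\) and~\(\Delta\), such that the cokernel of \(\tilde a-\lambda\) needs at least \(\gamma|\Gamma|\) generators over \(\Fld\Pi\), for any even \((h,\Delta)\)-expander~\(\Gamma\) and any \(\lambda\in\Fld\setminus\{0\}\).
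\end{proposition}

\begin{proof}
  Let \(H_v\defeq\{v\}\cup\{w:v\to w\}\), so that \(2\le|H_v|\le\Delta\).  Let~\(S_v\) be spanned by~\(\delta_w\) for \(w\in H_v\), subject to the single relation \(\lambda\delta_v=\sum_{v\to w}\delta_w\).  For an edge \(e\colon v\to w\), let \(S_e\defeq\Fld\), with~\(1\) mapped to~\(\delta_w\) in both \(S_v\) and~\(S_w\).  This is a system, and \(M(S)\) is the cokernel of \(\tilde a-\lambda\).

  Suppose that it has~\(m\) generators.  By Proposition~\ref{pro:Grushko}, we may take them to be vertex vectors.  Let~\(U_0\) be the union of the sets~\(H_v\) for the vertices that carry a generator.  Then \(|U_0|\le\Delta m\).  Starting with \(U=U_0\), add one vertex at a time to~\(U\), whenever it is the only element of some \(H_v\setminus U\).

  When this process stops, let \(W_v\subseteq S_v\) be spanned by~\(\delta_w\) for \(w\in H_v\cap U\).  All coefficients in the relation of~\(S_v\) are non-zero, and \(|H_v\setminus U|\neq1\).  Hence for \(w\in H_v\), we have \(\delta_w\in W_v\) if and only if \(w\in U\).  So~\(W\) is closed.  It contains the generators, and Lemma~\ref{lem:closed} shows that the process ends with all vertices in~\(U\).

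  We finish as in the comparison of zero forcing and path-width (see~\cite{Barioli}).  The number
  \[
  \varphi(U)\defeq|U|-|\{v:H_v\subseteq U\}|
  \]
  never increases during the process, so that \(\varphi(U)\le\Delta m\) throughout.  It counts the vertices of~\(U\) from which an edge leaves~\(U\).  Either \(\Delta m>|\Gamma|/2\), or at some stage \(|U|=\lfloor|\Gamma|/2\rfloor\ge|\Gamma|/3\).  In the second case, \(\Delta m\ge\varphi(U)\ge h|\Gamma|/(6\Delta)\).  So \(\gamma\defeq\min\{1/(2\Delta),h/(6\Delta^2)\}\) works.
\end{proof}

A \emph{coarse disjoint union} of finite graphs~\(\Gamma_n\) is their disjoint union with a metric that extends the path metrics, such that the distance between~\(\Gamma_n\) and its complement tends to infinity.

\begin{theorem}
  \label{the:expander}
  Let~\(X_0\) be a coarse disjoint union of even \((h,\Delta)\)-expanders~\(\Gamma_n\) whose girth tends to infinity.  If~\(X_0\) embeds coarsely in a space~\(X\), then \(T(X,\Fld)\) is not an exchange ring for any field~\(\Fld\).
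\end{theorem}

\begin{proof}
  The fibres of a coarse embedding have bounded size.  So it lifts to an injective coarse embedding into \(X\times\{1,\dotsc,l\}\), which identifies \(T(X_0,\Fld)\) with a corner in \(M_l(T(X,\Fld))\).  Thus we may assume \(X=X_0\).

  Suppose that \(T\defeq T(X_0,\Fld)\) is an exchange ring, and define \(a\in T\) by~\eqref{eq:adjacency}.  Take \(N>1/\gamma\) and distinct monic irreducible polynomials \(p_1,\dotsc,p_N\in\Fld[t]\) different from~\(t\).  The polynomials \(q_i\defeq\prod_{j\neq i}p_j\) generate the unit ideal.  So there are orthogonal idempotents \(e_i\in q_i(a)T\) with sum~\(1\).  They satisfy \(1-e_i\in p_i(a)T\).  From now on, we work over an algebraic closure of~\(\Fld\).  Choosing roots \(\lambda_i\neq0\) of the~\(p_i\), we get
  \[
  1-e_i=(a-\lambda_i)c_i
  \]
  for matrices~\(c_i\) of finite propagation.  Let~\(r\) bound the propagation of \(a\) and all \(e_i\) and~\(c_i\).  Choose \(\Gamma=\Gamma_n\) of girth \(>4r\) and at distance \(>r\) from its complement.  Our matrices and equations restrict to~\(\Gamma\).  One of the restricted idempotents, say~\(e_i\), has rank at most \(|\Gamma|/N\).

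  Let \(u,v\in\Gamma\) be at distance at most~\(2r\).  For each lift~\(\tilde u\) of~\(u\), there is exactly one lift~\(\tilde v\) of~\(v\) with \(d(\tilde u,\tilde v)\le2r\), and then \(d(\tilde u,\tilde v)=d(u,v)\).  Lift a matrix~\(x\) on~\(\Gamma\) of propagation at most~\(2r\) by \(\tilde x(\tilde u,\tilde v)\defeq x(u,v)\) for such pairs, and by zero elsewhere.  This is a \(\Fld\Pi\)-linear operator that induces~\(x\) on coinvariants.  The uniqueness of~\(\tilde v\) shows that \(\widetilde{xy}=\tilde x\tilde y\) if \(x\) and~\(y\) have propagation at most~\(r\).

  Thus~\(\tilde e_i\) is idempotent and \(1-\tilde e_i=(\tilde a-\lambda_i)\tilde c_i\).  So the range of~\(\tilde e_i\) maps onto the cokernel of \(\tilde a-\lambda_i\).  This range is a finitely generated projective \(\Fld\Pi\)-module, hence free by~\cite{Bass}.  Taking coinvariants shows that its rank is that of~\(e_i\) on~\(\Gamma\), which is less than \(\gamma|\Gamma|\).  This contradicts Proposition~\ref{pro:generators}.
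\end{proof}

\begin{corollary}
  There is a finitely generated group whose translation ring is not an exchange ring over any field.
\end{corollary}

\begin{proof}
  The \(6\)-regular Ramanujan graphs of Lubotzky, Phillips and Sarnak are expanders whose girth tends to infinity and whose diameter is bounded by a multiple of the girth (see~\cite{Lubotzky}).  By~\cite{Osajda}, infinitely many of them embed isometrically in the Cayley graph of one finitely generated group.  Translate these copies far apart and apply Theorem~\ref{the:expander}.
\end{proof}

\begin{example}
  Amenability cannot be dropped in Corollary~\ref{cor:amenable}.  Let~\(F\) be the free subgroup of \(\mathrm{SL}_2(\Z)\) generated by
  \(x=\bigl(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\bigr)\) and
  \(y=\bigl(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\bigr)\),
  and let~\(F_n\) be its image modulo~\(3^n\).  The group~\(F\) acts freely and minimally on the Cantor set \(\varprojlim F_n\).  Let~\(A\) be the Steinberg algebra of this action.  The graphs on~\(F_n\) with edges \(v\to xv\) and \(v\to yv\) have girth tending to infinity, and they are expanders by Selberg's Theorem (see~\cite{Lubotzky}).

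  Any finitely many elements of~\(A\) lie in the skew group ring for the action on some~\(F_m\).  This ring acts on \(\Fld[F_n]\) for all \(n\ge m\), and the propagation of each element is bounded independently of~\(n\).  Here \(x+y\) acts by~\eqref{eq:adjacency}.  If~\(A\) were an exchange ring, we could choose the idempotents~\(e_i\) in the proof of Theorem~\ref{the:expander} in~\(A\), for \(a=x+y\), and reach the same contradiction for large~\(n\).
\end{example}

\end{document}
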